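\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Feasible Distributions of Posterior Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

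\begin{abstract}
Several receivers privately learn about an unknown state. Arieli, Babichenko, and Sandomirskiy showed that, conditional on a finite state, feasibility of beliefs can be checked one receiver at a time. They left open the characterization for posterior means. We give it for every prior with a finite mean, any number of receivers, and conditioning on any part of the state. We then determine exactly when feasibility can be tested by sorting each receiver's reports into a bounded number of bins. When it cannot, the error of tests with $K$ bins has exact order $1/K$ for real-valued means and $K^{-1/(k-1)}$ for beliefs, where $k$ is the largest number of states that the conditioning does not distinguish.
\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep*{KG}, choosing a signal amounts to choosing a distribution of posteriors from among those that some signal can induce. Such distributions are called feasible. With one receiver they are well understood, both for full beliefs and for posterior means of a real-valued state, the statistic used in most applications with many states.

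Much less is known for several privately informed receivers. \citet*{ABS} proved that, for a finite state space, joint belief distributions \emph{conditional on the state} are feasible whenever their one-receiver marginals are. Their theorem concerns full beliefs and requires conditioning on the whole state. They close by asking for a simple characterization of feasible joint distributions of posterior means, conditional or unconditional.
\medskip

We answer this question in a model that removes both restrictions. Receivers estimate a \emph{target} $z$, which is a vector-valued function of the state. Real-valued means and full beliefs are special cases. The distribution of the estimates is specified conditional on another function $\theta$ of the state, which may be the state itself, a constant, or anything in between. Theorem~\ref{th_char} characterizes feasibility in this generality by the absence of a profitable bet against the receivers. For a real target, the condition is an explicit inequality between quantile functions. For $\theta$ equal to the state, it gives the theorem of \citet*{ABS}.

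A bet is an arbitrary function of each receiver's report, so one would like a smaller family of tests. Conditional on the state, it suffices to look at one event per receiver at a time. The same is true unconditionally for two receivers and a binary state \citep*{DDM}. Our main result (Theorem~\ref{th_class}) says that, for several receivers and a finite-dimensional target, there are essentially no other such cases:
\begin{quote}
\emph{Feasibility can be tested with a bounded number of events per receiver if and only if either $\theta$ determines the target, or there are two receivers and the uncertainty left by $\theta$ splits into linearly independent binary problems.}
\end{quote}
For instance, no bounded number of events suffices for the unconditional means of two receivers as soon as the prior has three points in its support.

We also find the optimal rate at which such tests approach the feasible set (Theorem~\ref{th_rate}). Outside the two simple cases, the largest distance from feasibility that tests with $K$ bins per receiver can miss has order $1/K$ for a real target. For beliefs it has order $K^{-1/(k-1)}$, where $k$ is the largest number of states sharing a value of $\theta$.

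Theorem~\ref{th_char} follows from a standard minimax argument. Most of the work goes into the lower bounds, which require infeasible distributions that pass all coarse tests, constructed for an arbitrary given prior.

\paragraph{Structure of the paper.} Section~\ref{sec_feasible} introduces the model and characterizes feasibility. Section~\ref{sec_simple} states the classification and the rates. Section~\ref{sec_persuasion} draws consequences for persuasion, and Section~\ref{sec_conclusion} lists what remains open. The longer proofs are in the appendices.

\paragraph{Related literature.}
With one receiver, the feasible distributions of posterior means are the mean-preserving contractions of the prior \citep*{Blackwell51,Strassen,Kolotilin}; see \citet*{Sinander} on the attribution. \citet*{DGM} turn this fact into a test of rational expectations. \citet*{Sorokin} determines when convex-order bounds remain sufficient for a receiver who is already informed. \citet*{DELZ} use support functions to describe the priors consistent with a distribution of actions.

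For two receivers and a binary state, \citet*{DDM} characterize unconditional feasibility by inequalities indexed by pairs of events. The positive part of Theorem~\ref{th_class} is a mild extension of their result. \citet*{ABST} characterize feasibility for a binary state and any number of receivers by a no-trade condition, and note that signed indicator trades do not suffice for three receivers. \citet*{Morris} gives a no-trade characterization for finitely many states and finitely supported beliefs; see also \citet*{Lang} and \citet*{KSWW}. \citet*{LangLi} treat many states when beliefs have binary support. Our bets are the trading schemes of this literature. The difference is that posterior means do not determine the prior, so the prior enters our condition through a transportation problem. We are not aware of earlier results that rule out every bounded number of trade sizes or that give rates.

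Bounding the number of values of a test is analogous to comparing experiments by decision problems with a bounded number of actions \citep*{Blackwell53}. One of our lower bounds uses stability of Cauchy's functional equation, a theme going back to \citet*{Hyers}. We prove the version we need.

\section{Feasible Distributions of Posterior Means}\label{sec_feasible}

The state $\omega$ has prior $p$ on a standard Borel space $\Omega$. Two Borel functions of the state are given. The \emph{target} $z=z(\omega)$ takes values in a separable real Hilbert space $H$ and satisfies $\E\|z\|<\infty$. The \emph{conditioning variable} $\theta=\theta(\omega)$ takes values in a standard Borel space $\Theta$. We write $p^\theta$ for the distribution of $z$ given $\theta$. Statements such as ``$z$ is a function of $\theta$'' are understood almost surely.

An \emph{information structure} is a probability kernel that assigns to each state a joint distribution of signals $s_1,\ldots,s_n$. Receiver $i$ sees $s_i$ and forms the posterior mean $m_i=\E[z\mid s_i]$. There are two leading cases.
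\begin{itemize}
\item \emph{Real means:} $H=\R$, for example $\Omega\subset\R$ and $z=\omega$.
\item \emph{Beliefs:} $\Omega$ is finite, $p$ has full support, and $z$ is the unit vector $e_\omega\in\R^\Omega$. Then $m_i$ is the posterior belief.
\end{itemize}
Beliefs on an infinite $\Omega$ also fit the model: take $z=(2^{-j}\one_{\omega\in B_j})_{j\geq1}\in\ell^2$, where $(B_j)$ is a countable algebra generating the Borel sets.

\begin{definition}
A \emph{candidate} is a measurable family $\mu=(\mu^\theta)_{\theta\in\Theta}$ of distributions of \emph{reports} $m=(m_1,\ldots,m_n)\in H^n$ such that $\E\|m_i\|<\infty$ for all $i$. It is \emph{feasible} if, for some information structure, $\mu^\theta$ is the conditional distribution of the posterior means given $\theta$.
\end{definition}

A \emph{coupling} for $\mu$ is a joint distribution of $(\theta,z,m)$ under which $(\theta,z)$ has its prior distribution and $m$ has distribution $\mu^\theta$ given $\theta$. Let $\Pi(\mu)$ be the set of couplings. Every coupling defines an information structure: draw $m$ given $(\theta(\omega),z(\omega))$ and send $m_i$ to receiver $i$. Her posterior mean is then $\E[z\mid m_i]$. Together with the law of iterated expectations, this gives the usual revelation principle.

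\begin{observation}[revelation principle]\label{obs}
A candidate is feasible if and only if some coupling satisfies $\E[z\mid m_i]=m_i$ for all $i$.
\end{observation}

A \emph{bet} is a tuple $a=(a_1,\ldots,a_n)$ of bounded Borel functions $a_i\colon H\to H$. We think of a bookmaker who sells receiver $i$ a portfolio $a_i(m_i)$ of assets paying $z$, at the prices $m_i$ that she reports. In total he sells $A=\sum_i a_i(m_i)$. The expected profit that he is guaranteed, whatever the coupling, is
\begin{equation}\label{eq_G}
G_\mu(a)=\E\sum_{i}\ip{a_i(m_i)}{m_i}-\max_{\pi\in\Pi(\mu)}\E_\pi\ip{A}{z}.
\end{equation}

\begin{theorem}[feasibility under arbitrary conditioning]\label{th_char}
A candidate $\mu$ is feasible if and only if $G_\mu(a)\leq0$ for every bet $a$. Moreover, for every candidate,
\begin{equation}\label{eq_minimax}
\min_{\pi\in\Pi(\mu)}\ \sum_i\E\big\|m_i-\E_\pi[z\mid m_i]\big\|=\sup_{a\colon\|a_i\|_\infty\leq1\ \forall i}G_\mu(a).
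\end{equation}
\end{theorem}

\begin{proof}
Give $\Theta$ a Polish topology generating its Borel sets. The set $\Pi(\mu)$ is nonempty and convex, and it is weakly compact by Prokhorov's theorem. The function
\[
\Gamma(\pi,a)=\E_\pi\sum_i\ip{a_i(m_i)}{m_i-z}
\]
is affine in each argument and continuous in $a$ for the supremum norm. It is also weakly continuous in $\pi\in\Pi(\mu)$. To see this, project $z$ onto a large ball and then approximate $A$ in $L^1$ by a bounded continuous function of $m$. Both errors are small uniformly in $\pi$, because the distributions of $z$ and of $m$ are fixed. In particular, the maximum in~\eqref{eq_G} is attained.

By the minimax theorem,\footnote{If a function is affine and continuous in each of two arguments, which range over convex subsets of topological vector spaces, and the minimizer's set is compact, then $\min\sup=\sup\min$ \citep*{Sion}.} $\min_\pi\sup_a\Gamma=\sup_a\min_\pi\Gamma$, where $\|a_i\|_\infty\leq 1$. For fixed $\pi$, the best $a_i(m_i)$ is the unit vector in the direction of $m_i-\E_\pi[z\mid m_i]$. This proves~\eqref{eq_minimax}. The first claim follows from Observation~\ref{obs} and the positive homogeneity of $G_\mu$.
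\end{proof}

The receivers interact only through the maximum in~\eqref{eq_G}. When $\theta$ determines the target, there is only one coupling, and the interaction disappears.

\begin{corollary}[conditioning on the target]\label{cor_cond}
If $z$ is a function of $\theta$, the following are equivalent: $\mu$ is feasible; each one-receiver marginal of $\mu$ is feasible; and
\begin{equation}\label{eq_cal}
\E\big[(m_i-z)\one_{m_i\in B}\big]=0\qquad\text{for all $i$ and all Borel $B\subset H$.}
\end{equation}
If $z$ is not a function of $\theta$ and $n\geq2$, then some infeasible candidate has feasible marginals.
\end{corollary}

\begin{proof}
The first claim is Observation~\ref{obs} for the unique coupling. For the second, let $m_1,\ldots,m_n$ be independent draws from $p^\theta$ given $\theta$. Each marginal is induced by full revelation. Suppose some coupling had $\E[z\mid m_i]=m_i$ for all $i$. Since $m_i$ and $z$ have the same distribution, Jensen's inequality for the strictly convex function $\sqrt{1+\|\cdot\|^2}$ would be an equality. Hence $m_1=z=m_2$, which forces $p^\theta$ to be a point mass.
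\end{proof}

For beliefs, the first claim is Theorem~1 of \citet*{ABS}, who also remark that the reduction to marginals carries over to means. The one-receiver condition missing there is the martingale identity~\eqref{eq_cal}. For $z=\theta=\omega\in\R$, it says that the signed measure $\int(\omega-m)\,\mu_i^\omega(\dd m)\,p(\dd\omega)$ in the variable $m$ is zero.

For a real target and any $\theta$, the maximum in~\eqref{eq_G} is explicit. By the rearrangement inequality, it is attained when $A$ and $z$ are \emph{comonotone given $\theta$}: for each $\theta$, both are nondecreasing functions of one random variable.

\begin{corollary}[real posterior means]\label{cor_real}
Let $H=\R$, and let $Q^\theta_z$ and $Q^\theta_A$ be the quantile functions of $z$ and $A$ given $\theta$. A candidate is feasible if and only if, for every bet,
\begin{equation}\label{eq_quantile}
\E\sum_i a_i(m_i)\,m_i\ \leq\ \E\int_0^1Q^\theta_A(t)\,Q^\theta_z(t)\,\dd t.
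\end{equation}
\end{corollary}

Taking $\theta$ constant characterizes the unconditional distributions, as in the next two examples.

\begin{example}[how often two receivers can disagree]
Let $z=\omega$ be uniform on $[-1,1]$. Each of two receivers reports $r>0$ or $-r$ with equal probabilities, and their reports differ with probability $\delta$. For the bet $a_i=\sgn$, inequality~\eqref{eq_quantile} reads
\[
2r\leq1-\delta^2 .
\]
This condition is also sufficient. Send two high signals if $\omega>\delta$, two low signals if $\omega<-\delta$, and opposite signals in random order otherwise. This gives equality, and mixing with the coupling in which reports are independent of $\omega$ gives every smaller $r$. For a state uniform on $\{-1,1\}$, the same bet gives $r\leq1-\delta$. Thus the constraint depends on the shape of the prior, and not only on its mean and range.
\end{example}

\begin{example}[independent posterior means]
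Let $z=\omega\in\R$, and let $\mathcal C(\lambda,\nu)$ be the integral of the product of the quantile functions of $\lambda$ and $\nu$. A product $\mu_1\times\cdots\times\mu_n$ is feasible if and only if
\[
\sum_i\mathcal C(\mu_i,\nu_i)\leq\mathcal C(p,\ \nu_1*\cdots*\nu_n)
\]
for all compactly supported distributions $\nu_1,\ldots,\nu_n$. For sufficiency, take $\nu_i$ to be the distribution of $a_i(m_i)$ and apply Corollary~\ref{cor_real}. For necessity, let receiver $i$ use private randomization to draw $b_i\sim\nu_i$ comonotone with $m_i$. The $b_i$ are independent, and $\sum_i\E[b_im_i]=\E[\omega\sum_ib_i]$. The binary-state version of this problem is studied by \citet*{GKRS} and \citet*{HST}.
\end{example}

\section{Simple Tests of Feasibility}\label{sec_simple}

Condition~\eqref{eq_cal} involves one event at a time, while Theorem~\ref{th_char} involves all bets. We now ask when the larger family is needed.

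\begin{definition}
A bet is \emph{$K$-valued} if each $a_i$ takes at most $K$ values. A candidate $\mu$ \emph{passes the $K$-valued tests} if $G_\mu(a)\leq0$ for all such bets.
\end{definition}

This property can be stated without bets. Sort each receiver's reports into at most $K$ bins, which may be any Borel sets. Apply the proof of Theorem~\ref{th_char} to bets that are constant on bins. It shows that none of them is profitable if and only if, under some coupling, the average target on each bin equals the average report on it. Hence $\mu$ passes the $K$-valued tests exactly when every such coarsening of $\mu$ comes from an information structure whose signals are the bins.

We measure the distance between candidates $\mu$ and $\mu'$ by the conditional Wasserstein distance $\inf\E\sum_i\|m_i-m_i'\|$. The infimum is over joint distributions of $(\theta,m,m')$ with $m\sim\mu^\theta$ and $m'\sim\mu'^{\,\theta}$ given $\theta$. For $K\geq2$, the \emph{error of the $K$-valued tests} is
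\[
\varepsilon_K=\sup\big\{\text{distance from $\mu$ to the feasible set}\ :\ \mu\text{ passes the $K$-valued tests}\big\}.
\]
Below, $c$ and $C$ denote positive constants that may depend on $n$, $H$, and the distribution of $(\theta,z)$, but not on $K$.

\begin{theorem}[when feasibility is simple]\label{th_class}
Let $n\geq2$ and $H=\R^D$. Passing the two-valued tests implies feasibility in each of the following cases:
\begin{enumerate}
\item[(a)] $z$ is a function of $\theta$;
\item[(b)] $n=2$, and there are values $\theta_1,\ldots,\theta_N$ of positive probability such that each $p^{\theta_j}$ is supported on two points $z_j,z_j'$, the vectors $z_j'-z_j$ are linearly independent, and $z$ is a function of $\theta$ on the event $\theta\notin\{\theta_1,\ldots,\theta_N\}$.
\end{enumerate}
In every other case, $\varepsilon_K\geq c/K$ for all $K\geq2$. In particular, the $K$-valued tests then characterize feasibility for no finite $K$.
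\end{theorem}

For a real target, (b) says that uncertainty remains at a single value of $\theta$ and is binary there. For beliefs, let $k$ be the largest number of states that share a value of $\theta$. Then (a) says that $k=1$, and (b) says that $n=k=2$. In both settings we can find the exact order of the error.

\begin{theorem}[optimal rates]\label{th_rate}
Let $n\geq2$, and suppose that neither (a) nor (b) holds. Then, for all $K\geq2$,
\begin{align*}
c/K&\leq\varepsilon_K\leq 2n\,\E|z|/K&&\text{for real means,}\\
c\,K^{-1/(k-1)}&\leq\varepsilon_K\leq C\,K^{-1/(k-1)}&&\text{for beliefs.}
\end{align*}
\end{theorem}

The two theorems are proved in Appendices~\ref{app_upper}--\ref{app_proofs}. The upper bounds come from rounding the bets in~\eqref{eq_minimax}.

To see the idea of the lower bound, take two receivers, a real state, and no conditioning. If the prior has at least three points in its support, it can be split into a low and a high region with some uncertainty left in each. Receiver~2 sees a number between $0$ and $2K-1$. Receiver~1 sees the same number in the low region and the next number in the high region. Both report their posterior means, except that receiver~1 slightly exaggerates after her two extreme signals. A bookmaker detects this by selling $s_1$ units to receiver~1 and buying $s_2$ units from receiver~2. His net sale is the indicator of the high region, whose cost is already maximal, so the exaggeration is pure profit. This bet takes $2K+1$ values. A bet with only $K$ values must often repeat a value, and the repetitions let another coupling absorb the exaggeration.

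For beliefs, receiver~1 sees a point of a $(k-1)$-dimensional cube. We arrange that a profitable bet against her must be close to a dilation of this cube. The exponent comes from the error of approximating the cube by $K$ points.

\section{Implications for Persuasion}\label{sec_persuasion}

Let $z=\theta=\omega\in[0,1]$, with an arbitrary prior $p$. The sender's utility $v(\omega,m_1,\ldots,m_n)$ is continuous on $[0,1]^{n+1}$ and $\Lambda$-Lipschitz in each $m_i$. Let $\val$ be the supremum of her expected utility over information structures. By Corollary~\ref{cor_cond}, $\val$ is the maximum of $\E[v]$ over joint distributions of $(\omega,m)$ that satisfy $\omega\sim p$ and~\eqref{eq_cal}. As in \citet*{ABS}, the sender first chooses one-receiver marginals and then correlates them freely within each state.

The minimax argument behind~\eqref{eq_minimax} also gives a dual problem whose optimum is attained.

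\begin{proposition}[dual representation for posterior means]\label{prop_dual}
The value $\val$ is the minimum of $\int V\dd p$ over continuous $V\colon[0,1]\to\R$ and Borel $a_i\colon[0,1]\to[-\Lambda,\Lambda]$ such that
\begin{equation}\label{eq_dual}
v(\omega,m)\leq V(\omega)+\sum_ia_i(m_i)(m_i-\omega)\qquad\text{for all }\omega,m.
\end{equation}
If $v$ does not depend on $\omega$, an optimal $V$ can be chosen convex. Under every optimal information structure, $\sum_ia_i(m_i)$ is then almost surely a subgradient of $V$ at $\omega$.
\end{proposition}

The proof is in Appendix~\ref{app_dual}. Duals of this form are due to \citet*{DM} and \citet*{KCW} for one receiver and to \citet*{SY} for games. We record the proposition because it is the counterpart for posterior means, including attainment, of the dual representation of \citet*{ABS}.

\section{Conclusion}\label{sec_conclusion}

We end with two limits of our results.

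\paragraph{Rates for other targets.} Theorem~\ref{th_class} covers every finite-dimensional target, but Theorem~\ref{th_rate} covers only real means and beliefs. For a general target in $\R^D$ outside cases (a) and (b), our arguments give $c/K\leq\varepsilon_K\leq CK^{-1/D}$. We have not determined the exact exponent.

\paragraph{Other notions of simplicity.} Our lower bounds concern how finely reports must be distinguished. They are not statements about computation. If the prior and the candidate are finitely supported and listed explicitly, Observation~\ref{obs} is a linear program of polynomial size.

\appendix

\section{The Simple Cases and the Upper Bounds}\label{app_upper}

In Appendices~\ref{app_upper}--\ref{app_proofs}, $H=\R^D$ and we write $G$ for $G_\mu$. We set $\sgn 0=1$. For a linear map $P$ with adjoint $P^*$, the bet $(P^*a_1,\ldots,P^*a_n)$ is denoted by $P^*a$.

\begin{lemma}[splitting a bet]\label{lm_split}
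Let $\R^D=U_0\oplus\cdots\oplus U_N$, with associated projections $P_0,\ldots,P_N$. Let $\theta_1,\ldots,\theta_N$ be distinct values such that all differences of support points of $p^{\theta_j}$ lie in $U_j$, and $z$ is a function of $\theta$ outside these values. If $\mu$ passes the two-valued tests, then $G(a)=\sum_{j=1}^NG(P_j^*a)$ for every bet $a$.
\end{lemma}

\begin{proof}
Write $\E\ip{A}{z}=\sum_{j=0}^N\E\ip{A}{P_jz}$. The vector $P_0z$ is a function of $\theta$, so the term with $j=0$ does not depend on the coupling. For $j\geq1$, the vector $P_jz$ is a function of $\theta$ on $\{\theta\neq\theta_j\}$. So the $j$th term depends only on the coupling conditional on $\theta_j$. These conditional couplings can be chosen separately, whence $G(a)=\sum_{j=0}^NG(P_j^*a)$.

The quantity $G(P_0^*a)=\sum_i\E\ip{a_i(m_i)}{P_0(m_i-z)}$ is linear in $a$. It is nonpositive when one $a_i$ equals $\pm u\one_B$, for a vector $u$ and a Borel set $B$, and the others are zero. Hence $\E[P_0(m_i-z)\mid m_i]=0$, and $G(P_0^*a)=0$ for all $a$.
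\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_class} in cases (a) and (b)]
Let $\mu$ pass the two-valued tests. By Theorem~\ref{th_char}, we need to show that $G\leq0$. In case (a), this is Lemma~\ref{lm_split} with $N=0$.

In case (b), let $U_j$ be the line spanned by $z_j'-z_j$, and let $U_0$ be a complement to the sum of these lines. By Lemma~\ref{lm_split}, it suffices to consider bets with values in the range of one $P_j^*$, $j\geq1$. This range is spanned by a vector $u$ with $\ip{u}{z_j'-z_j}=1$ that is orthogonal to the other summands. For some function $g$,
\[
\ip{u}{z}=g(\theta)+\one_E,\qquad E=\{\theta=\theta_j,\ z=z_j'\}.
\]
Write the bet as $a_i=\alpha_iu$, write $G(\alpha)$ for its profit, and put $S=\alpha_1(m_1)+\alpha_2(m_2)$. Then
\[
G(\alpha)\geq\underline G(\alpha):=\E\Big[\sum_i\alpha_i(m_i)\ip{u}{m_i}-S\,g(\theta)-S^+\one_{\theta=\theta_j}\Big].
\]
Equality holds if $\bP(S>0,\,\theta=\theta_j)\leq\bP(E)\leq\bP(S\geq0,\,\theta=\theta_j)$, because a coupling can then place $E$ between these two events.

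Constant bets show that $\E m_i=\E z$, so adding constants to $\alpha_1$ and $\alpha_2$ does not change $G$. By subtracting a suitable conditional quantile of $S$ from $\alpha_1$, we may assume that $G(\alpha)=\underline G(\alpha)$. By adding opposite constants, we may also assume that $\alpha_1\geq0\geq\alpha_2$. For $t>0$, consider the two-valued bet $\alpha^t=(\one_{\alpha_1>t},\,-\one_{-\alpha_2>t})$, with sum $S^t$. We have $\alpha=\int_0^\infty\alpha^t\dd t$ and $S^+=\int_0^\infty(S^t)^+\dd t$. Therefore
\[
G(\alpha)=\underline G(\alpha)=\int_0^\infty\underline G(\alpha^t)\,\dd t\leq\int_0^\infty G(\alpha^t)\,\dd t\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th_rate}]
Let $\mu$ pass the $K$-valued tests. For any coupling, the reports $m_i'=\E[z\mid m_i]$ form a feasible candidate. By~\eqref{eq_minimax}, it is thus enough to bound $G(a)$ when $\|a_i\|_\infty\leq1$. For any two bets,
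\begin{equation}\label{eq_round}
|G(a)-G(\tilde a)|\leq\sum_i\|a_i-\tilde a_i\|_\infty\big(\E\|m_i\|+\E\|z\|\big).
\end{equation}
The two-valued bet $a_i=u\sgn\ip{u}{m_i}$ against receiver $i$ alone gives $\E|\ip{u}{m_i}|\leq\E|\ip{u}{z}|$. Hence $\E|m_i|\leq\E|z|$ for real means, and $\E\|m_i\|\leq1$ for beliefs.

For real means, each $a_i$ is within $1/K$ of a function with $K$ values. So~\eqref{eq_round} gives $G(a)\leq2n\E|z|/K$.

For beliefs, let $\theta_1,\ldots,\theta_N$ be all the values of $\theta$. Apply Lemma~\ref{lm_split}, taking $U_j$ to be the space of vectors with zero sum supported on the states with $\theta(\omega)=\theta_j$. The function $P_j^*a_i$ takes values in a fixed bounded subset of a space of dimension at most $k-1$. It is therefore within $CK^{-1/(k-1)}$ of a function with $K$ values. Apply~\eqref{eq_round} to each $P_j^*a$ and sum over $j$.
\end{proof}

\section{Two Constructions}\label{app_constructions}

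Both constructions start from an information structure and distort the reports of receiver~1. Both then use the following consequence of Observation~\ref{obs}. Suppose $\mu'$ is feasible and a joint distribution of $(\theta,m,m')$ is given, with $m\sim\mu^\theta$ and $m'\sim\mu'^{\,\theta}$. By drawing $z$ given $(\theta,m')$, we can extend it so that
\begin{equation}\label{eq_glue}
(\theta,z)\text{ has its prior distribution}\quad\text{and}\quad\E[z\mid m_i']=m_i'\text{ for all }i.
\end{equation}

\subsection{The ladder}

\begin{lemma}\label{lm_ladder}
Let $u$ be a unit vector, $y=\ip{u}{z}$, and $M>0$. Let $R\in\{0,1\}$ be jointly distributed with $\omega$, and put $E_r=\{R=r,\ |y|\leq M\}$. Suppose there are a vector $h$ with $\ip{u}{h}=1$ and bounded functions $\xi_0,\xi_1$ of $(\omega,R)$ such that
\begin{equation}\label{eq_xi}
\xi_r=0\text{ outside }E_r,\qquad\E[\xi_r\mid\theta]=0,\qquad\E[\xi_rz]=h\qquad(r=0,1).
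\end{equation}
Suppose also that one of the following holds:
\begin{enumerate}
\item[(I)] $n\geq2$, and $R$ and $y$ are comonotone given $\theta$;
\item[(II)] $n\geq3$, and $\E[y\mid E_0]\neq\E[y\mid E_1]$.
\end{enumerate}
Then $\varepsilon_K\geq c/K$.
\end{lemma}

\begin{proof}
Call the first $n'$ receivers \emph{active}, where $n'=2$ in case (I) and $n'=3$ in case (II). The other receivers get no information.

\emph{Step 1: constants.} By~\eqref{eq_xi}, $\E\xi_r=0$ and $\E[\xi_ry]=1$, so $y$ is not constant on $E_r$. Hence $w_r=\bP(E_r)$ is positive and $y_r=\E[y\mid E_r]$ lies in $(-M,M)$. Put $w=w_0+w_1$ and $\bar y=(w_0y_0+w_1y_1)/w$. Let $\Xi$ be a bound on $|\xi_0|$ and $|\xi_1|$.

Fix $\eta\in(0,1/(2\Xi))$ such that $y_0-\eta/w_0$ and $y_1+\eta/w_1$ are distinct points of $(-M,M)$. Their weighted average is $\bar y$, so the five numbers
\[
-M,\qquad y_0-\eta/w_0,\qquad\bar y,\qquad y_1+\eta/w_1,\qquad M
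\]
are distinct. Fix $\gamma\in(0,1/\Xi)$ so small that any two of them are more than $4\gamma/\min(w_0,w_1)$ apart. Neither $\eta$ nor $\gamma$ depends on $K$.

\emph{Step 2: a family of information structures.} Let $L=2K$. Call an array $t=(t_{rj})$, with $r\in\{0,1\}$ and $j\in\{1,\ldots,L\}$, \emph{admissible} if $|t_{rj}|\leq1/\Xi$ and $\sum_jt_{rj}=0$ for each $r$. Given such $t$, draw $J\in\{1,\ldots,L\}$ according to
\[
\bP_t(J=j\mid\omega,R)=\frac{1+t_{0j}\xi_0+t_{1j}\xi_1}{L}.
\]
These are probabilities because at most one $\xi_r$ is nonzero. On $E_r$, send the active receivers the signals
\[
s_1=J-1+r,\qquad s_2=J-1,\qquad\text{and, in case (II),}\quad s_3=r.
\]
If $|y|>M$, tell them that this is so and reveal $z$. By~\eqref{eq_xi}, $J$ is uniform and independent of $\theta$ on each $E_r$. So the distribution of $(\theta,s_1,\ldots,s_n)$ does not depend on $t$. Moreover,
\begin{equation}\label{eq_cell}
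\E_t\big[z\one_{E_r}\one_{J=j}\big]=\frac{\E[z\one_{E_r}]+t_{rj}h}{L}.
\end{equation}

\emph{Step 3: the candidate.} Let $t^0_{rj}=\gamma\tau_j$, where $\tau_j=(2j-L-1)/(2L)\in(-\frac12,\frac12)$. Let the report $m_i$ be the posterior mean under $t^0$, with two exceptions. Receiver~1 subtracts $\eta h/w_0$ after signal $0$, and she adds $\eta h/w_1$ after signal $L$. Let $\mu$ be the resulting candidate. We keep the reports fixed as functions of the signals. Then every admissible $t$ gives a coupling for $\mu$.

For a bet $a$, let $\alpha_j$ be the value of $\ip{a_1(m_1)}{h}$ when $s_1=j$. Since $\bP(s_1=0)=w_0/L$ and $\bP(s_1=L)=w_1/L$,
\begin{equation}\label{eq_revenue}
\E\sum_i\ip{a_i(m_i)}{m_i}=\E_{t^0}\ip{A}{z}+\frac{\eta}{L}(\alpha_L-\alpha_0).
\end{equation}

\emph{Step 4: $\mu$ passes the $K$-valued tests.} If $a$ is $K$-valued, the walk $\alpha_0,\ldots,\alpha_L$ visits at most $K$ points. Repeatedly delete the steps between two visits to the same point. What remains is a set $S\subset\{1,\ldots,L\}$ of fewer than $K$ steps, and $\sum_{j\notin S}(\alpha_j-\alpha_{j-1})=0$. Put
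\[
\sigma_j=\eta\quad(j\in S),\qquad\sigma_j=-\frac{\eta|S|}{L-|S|}\quad(j\notin S).
\]
Then $\sum_j\sigma_j=0$ and $|\sigma_j|\leq\eta$. So the array given by $t_{1j}=t^0_{1j}+\sigma_j$ and $t_{0j}=t^0_{0j}-\sigma_j$ is admissible.

Between the events $E_1\cap\{J=j\}$ and $E_0\cap\{J=j\}$, the value of $\ip{A}{h}$ differs by $\alpha_j-\alpha_{j-1}$ plus a term that does not depend on $j$. By~\eqref{eq_cell},
\[
\E_t\ip{A}{z}-\E_{t^0}\ip{A}{z}=\frac1L\sum_j\sigma_j(\alpha_j-\alpha_{j-1})=\frac\eta L(\alpha_L-\alpha_0).
\]
Comparing with~\eqref{eq_revenue} gives $G(a)\leq0$.

\emph{Step 5: $\mu$ is far from the feasible set.} Write $\bar m_i=\ip{u}{m_i}$. By~\eqref{eq_cell}, on $E_0\cup E_1$,
\[
\bar m_1=\begin{cases}
y_0-\eta/w_0+\gamma\tau_1/w_0,&s_1=0,\\
\bar y+\gamma(\tau_{s_1}+\tau_{s_1+1})/w,&0<s_1<L,\\
y_1+\eta/w_1+\gamma\tau_L/w_1,&s_1=L,
\end{cases}
\qquad\quad\bar m_2=\bar y+2\gamma\tau_{s_2+1}/w,
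\]
and in case (II), $\bar m_3=y_{s_3}$. The values near $\bar y$ form arithmetic progressions with step $2\gamma/(wL)$. All other gaps between a receiver's values, and between these values and $\pm M$, are bounded below independently of $K$. Linear interpolation therefore gives functions $f_i\colon\R\to[-1,1]$, $i\leq n'$, that equal $\sgn$ outside $(-M,M)$, have a Lipschitz constant $\Lambda$ independent of $K$, and satisfy
\[
f_1(\bar m_1)=s_1/L,\qquad f_i(\bar m_i)=-s_i/L\quad(2\leq i\leq n')\qquad\text{on }E_0\cup E_1.
\]

Let $F=\sum_{i\leq n'}f_i(\bar m_i)$. If $|y|>M$, then $F=n'\sgn y$. Otherwise $F=R/L$ in case (I) and $F=0$ in case (II). Let $\tilde y$ be the truncation of $y$ to $[-M,M]$, and put $\kappa=n'\E|y-\tilde y|$. Under $t^0$, the variables $F$ and $\tilde y$ are comonotone given $\theta$, and $\E_{t^0}[Fy]=\E_{t^0}[F\tilde y]+\kappa$.

Now take a feasible $\mu'$ and any joint distribution as in~\eqref{eq_glue}. Put $\delta=\E\sum_i\|m_i-m_i'\|$, and define $\bar m_i'$ and $F'$ from $m'$. Since $|F'|\leq n'$,
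\[
\E\sum_{i\leq n'}f_i(\bar m_i')\bar m_i'=\E[F'y]\leq\E[F\tilde y]+M\Lambda\delta+\kappa\leq\E_{t^0}[Fy]+M\Lambda\delta.
\]
The last step is the rearrangement inequality conditional on $\theta$. On the other hand, $x\mapsto f_i(x)x$ is $(1+M\Lambda)$-Lipschitz. By~\eqref{eq_revenue} for the bet $f_i(\bar m_i)u$ against the active receivers, the left-hand side is at least
\[
\E_{t^0}[Fy]+\eta/L-(1+M\Lambda)\delta.
\]
Hence $\delta\geq\eta/\big(2K(1+2M\Lambda)\big)$.
\end{proof}

\subsection{The cube}

In this subsection, $d\geq2$, the point $x=(x_1,\ldots,x_d)$ is uniform on $[-\frac12,\frac12]^d$, and $x_0=0$. Unmarked integrals and $L^1$ norms refer to Lebesgue measure on this cube or on its factors.

\begin{lemma}[rigidity]\label{lm_rigid}
Let $b=(b_1,\ldots,b_d)$ be a Borel function of $x$ taking at most $K$ values in $\R^d$, and let $b_0=0$. For bounded Borel functions $\phi_{jl}$, put
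\[
\Delta=\sum_{0\leq l<j\leq d}\big\|b_j(x)-b_l(x)-\phi_{jl}(x_j-x_l)\big\|_1.
\]
Then $\big|\int x_1b_1\big|\leq C_dK^{1/d}\Delta$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
For $j\geq1$, let $f_j(x_j)=\E[b_j\mid x_j]$, $c_j=\int f_j$, and $\lambda_j=12\int sf_j(s)\,\dd s$. The term with $l=0$ gives $\|b_j-f_j\|_1\leq2\Delta$. Hence, for distinct $j,l\geq1$, there is a bounded $\phi$ such that
\[
\rho(s,t)=f_j(s)-f_l(t)-\phi(s-t)\qquad\text{satisfies}\qquad\|\rho\|_1\leq5\Delta.
\]

Let $\sigma(s)=\sgn\big(f_j(s)-\lambda_ls-c_j\big)$. Let $g$ be the primitive of $\sigma-\int\sigma$ that vanishes at $\pm\frac12$, so that $|g'|\leq2$ and $|g|\leq1$. Let $\chi(t)=6(\frac14-t^2)$, so that $\int\chi=1$ and $\chi'(t)=-12t$. Consider
\[
\Psi(s,t)=(\partial_s+\partial_t)\big(g(s)\chi(t)\big)=g'(s)\chi(t)+g(s)\chi'(t).
\]
We have $|\Psi|\leq9$. Since $g(s)\chi(t)$ vanishes on the boundary of the square, $\Psi$ integrates to zero along every line on which $s-t$ is constant. So the term with $\phi$ drops out of $\iint\rho\Psi$, and
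\[
45\Delta\geq\iint\rho\Psi=\int f_jg'+\lambda_l\int g=\int\big(f_j(s)-\lambda_ls\big)g'(s)\,\dd s=\big\|f_j(s)-\lambda_ls-c_j\big\|_1.
\]
Integrating $f_j(s)-\lambda_ls-c_j$ against $12s$ gives $|\lambda_j-\lambda_l|\leq270\Delta$. Use these two bounds with $l=1$ if $j\geq2$, and with $l=2$ if $j=1$. They give $\|b_j-\lambda_1x_j-c_j\|_1\leq115\Delta$ for every $j\geq1$.

We may assume $\lambda_1\neq0$. The vector with coordinates $(b_j-c_j)/\lambda_1$ takes at most $K$ values. Cubes of side $(2K)^{-1/d}$ centered at these values have total volume at most $\frac12$. Therefore
\[
115\,d\,\Delta\geq\int\max_j|b_j-\lambda_1x_j-c_j|\geq\tfrac14|\lambda_1|(2K)^{-1/d}.
\]
Since $\lambda_1=12\int x_1b_1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lm_cube}
Let $n\geq2$ and $d\geq2$. Suppose that $\pi_0=\bP(\theta=\theta_0)$ is positive and that $p^{\theta_0}$ has support $\{z_0,\ldots,z_d\}$. Suppose an affine map $\beta\colon\R^D\to\R^{d+1}$ sends $z_0,\ldots,z_d$ to the unit vectors $e_0,\ldots,e_d$, and $\beta(z)$ is a function of $\theta$ on $\{\theta\neq\theta_0\}$. Then $\varepsilon_K\geq cK^{-1/d}$.
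\end{lemma}

\begin{proof}
\emph{Step 1: the candidate.} Only receivers 1 and 2 get information. Both learn whether $\theta=\theta_0$, and both learn $z$ if $\theta\neq\theta_0$. Let $q_j=p^{\theta_0}(\{z_j\})$ and $w=\min_jq_j/(4d)$. Conditional on $\theta_0$, let $x$ be uniform on the cube, and draw $z$ together with a set $T\subset\{0,\ldots,d\}$ according to
\begin{align*}
\bP(z=z_j,\ T=\{j,l\}\mid x)&=w(2+x_j-x_l)\qquad(l\neq j),\\
\bP(z=z_j,\ T=\{j\}\mid x)&=q_j-2dw.
\end{align*}
These numbers are at least $w$ and sum to one. After averaging over $x$, the point $z_j$ has probability $q_j$, as the prior requires. Receiver~1 sees $x$. Receiver~2 sees $T$ and, if $T=\{j,l\}$ with $j>l$, the difference $x_j-x_l$.

Let the reports be the posterior means, except that on $\{\theta=\theta_0\}$ receiver~1 adds $\eta\,x_1(z_1-z_0)$. Here $\eta\in(0,1]$ will be chosen below. Call this candidate $\mu$.

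\emph{Step 2: $\mu$ passes the $K$-valued tests.} Let $a$ be $K$-valued, and put $b_j(x)=\ip{a_1(m_1)}{z_j-z_0}$ on $\{\theta=\theta_0\}$. Under the coupling of Step~1,
\[
\E\sum_i\ip{a_i(m_i)}{m_i}=\E\ip{A}{z}+\pi_0\,\eta\int x_1b_1.
\]
When $T=\{j,l\}$ with $j>l$, the quantity $\ip{A}{z_j-z_l}$ is a function of $x$. After subtracting its integral over the cube, it has the form
\[
\rho_{jl}(x)=b_j(x)-b_l(x)-\phi_{jl}(x_j-x_l).
\]
Let $\sigma_{jl}=\frac12\big(\sgn\rho_{jl}-\int\sgn\rho_{jl}\big)$. For each pair and each $x$, move conditional probability $w\sigma_{jl}(x)$ from the outcome $(z_l,\{j,l\})$ to the outcome $(z_j,\{j,l\})$.

The probabilities remain nonnegative because $|\sigma_{jl}|\leq1$. The distribution of $(x,T)$ does not change. Neither does that of $z$, because $\int\sigma_{jl}=0$. We thus get another coupling for $\mu$. Under it, $\E\ip{A}{z}$ is larger by $\pi_0w\Delta/2$, where $\Delta=\sum_{l<j}\|\rho_{jl}\|_1$. By Lemma~\ref{lm_rigid},
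\[
G(a)\leq\pi_0\Delta\big(\eta\,C_dK^{1/d}-w/2\big).
\]
This is nonpositive for $\eta=c_0K^{-1/d}$ with a small constant $c_0>0$.

\emph{Step 3: $\mu$ is far from the feasible set.} On $\{\theta=\theta_0\}$, for $j\geq1$,
\[
\beta(m_1)_j-\beta(m_1)_0=q_j-q_0+w(d+1)x_j+\eta\,x_1(1+\one_{j=1}).
\]
So $x$ is an affine function of $\beta(m_1)$, with coefficients bounded uniformly in $\eta$. The point $\beta(m_2)$ equals $e_j$ if $T=\{j\}$. If $T=\{j,l\}$, it equals $\frac14(2+x_j-x_l)e_j+\frac14(2+x_l-x_j)e_l$, which lies in the middle half of the edge $[e_j,e_l]$. These vertices and middle halves are pairwise disjoint compact sets.

Hence there are maps $f_1,f_2\colon\R^{d+1}\to\R^{d+1}$, with Lipschitz constants and supports bounded independently of $K$, such that on $\{\theta=\theta_0\}$,
\[
f_1(\beta(m_1))_j=x_j,\qquad f_2(\beta(m_2))_j=\begin{cases}\bar x_T-x_j,&j\in T,\\-1,&j\notin T,\end{cases}
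\]
where $\bar x_T$ is the average of $x_l$ over $l\in T$. The coordinates of the sum of these two vectors equal $\bar x_T\geq-\frac12$ on $T$ and are at most $-\frac12$ outside $T$. So the coordinate of the realized target is always a largest one. It follows that the Lipschitz function
\[
\Phi(m)=\sum_{i=1,2}\ip{f_i(\beta(m_i))}{\beta(m_i)}-\max_j\sum_{i=1,2}f_i(\beta(m_i))_j
\]
satisfies $\E[\Phi(m)\mid\theta=\theta_0]=\eta\int x_1^2=\eta/12$.

Now take a feasible $\mu'$ and any joint distribution as in~\eqref{eq_glue}. The variable
\[
X=\sum_{i=1,2}\ip{f_i(\beta(m_i'))}{\beta(m_i')-\beta(z)}
\]
has mean zero. On $\{\theta=\theta_0\}$, we have $X\geq\Phi(m')\geq\Phi(m)-C\sum_i\|m_i-m_i'\|$. On $\{\theta\neq\theta_0\}$, the points $\beta(z)$, $\beta(m_1)$, and $\beta(m_2)$ are the same function of $\theta$, so $X\geq-C\sum_i\|m_i-m_i'\|$. Taking expectations gives $\E\sum_i\|m_i-m_i'\|\geq\pi_0\eta/(12C)$.
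\end{proof}

\section{Proofs of the Lower Bounds}\label{app_proofs}

\begin{proof}[Proof of Theorem~\ref{th_class} when neither (a) nor (b) holds]
We show that Lemma~\ref{lm_ladder} or Lemma~\ref{lm_cube} always applies.

For an event $E$, let $U(E)$ be the space of all vectors $\E[\xi z]$, where $\xi$ is bounded, satisfies $\E[\xi\mid\theta]=0$, and vanishes outside $E^M=E\cap\{\|z\|\leq M\}$ for some $M$. Then
\begin{equation}\label{eq_U}
u\perp U(E)\quad\Longleftrightarrow\quad y=\ip{u}{z}\text{ is a function of $\theta$ on }E.
\end{equation}
Indeed, if $y$ is a function of $\theta$ on $E$, then $\E[\xi y]=0$ for every such $\xi$. Conversely, $\xi=(y-\E[y\mid\theta,E^M])\one_{E^M}$ satisfies $\E[\xi y]=\E[\xi^2]$. So $u\perp U(E)$ forces $y$ to be a function of $\theta$ on every $E^M$, and hence on $E$.

Let $\theta_0$ be a value of positive probability. By~\eqref{eq_U}, $U(E)$ contains all differences of support points of the distribution of $z$ on $E\cap\{\theta=\theta_0\}$. Also by~\eqref{eq_U}, $U(\theta=\theta_0)$ is the span of the differences of support points of $p^{\theta_0}$.

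\medskip
\emph{Three or more receivers.} Since (a) fails, \eqref{eq_U} gives a unit vector $h=\E[\xi z]$ in $U(\Omega)$, where $\xi$ is a function of $\omega$ vanishing for $\|z\|>M$. Put $u=h$. Draw $R$ with $\bP(R=1\mid\omega)=e^y/(1+e^y)$, and let
\[
\xi_r=\xi\,\one_{R=r}\big/\bP(R=r\mid\omega).
\]
These functions are bounded and satisfy~\eqref{eq_xi}. The variable $y$ is not constant on $\{|y|\leq M\}$, and $\bP(R=1\mid\omega)$ is strictly increasing in $y$. Hence $\E[y\mid E_1]>\E[y\mid E_0]$, and case (II) of Lemma~\ref{lm_ladder} applies.

\medskip
\emph{Two receivers.} After rescaling $h$ and taking $M$ large, case (I) of Lemma~\ref{lm_ladder} applies whenever we find $R$, a unit vector $u$, and a vector $h$ such that
\begin{equation}\label{eq_need}
R\text{ and }\ip{u}{z}\text{ are comonotone given }\theta,\qquad h\in U(R=0)\cap U(R=1),\qquad\ip{u}{h}\neq0.
\end{equation}

Suppose first that $U(\theta\in B)\cap U(\theta\notin B)$ contains a unit vector $h$ for some Borel $B\subset\Theta$. Then~\eqref{eq_need} holds with $R=\one_{\theta\in B}$ and $u=h$.

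Otherwise, the spaces $U(\theta\in B)$ corresponding to disjoint sets $B$ are linearly independent, so at most $D$ of them are nonzero. By~\eqref{eq_U}, the set of $\theta$ for which $p^\theta$ is not a point mass cannot be divided into more than $D$ sets of positive probability. Up to a null set, it therefore consists of finitely many values $\theta_1,\ldots,\theta_N$ of positive probability. The spaces $U_j=U(\theta=\theta_j)$ are linearly independent. Three cases remain.

\begin{enumerate}
\item \emph{Some $p^{\theta_j}$ has infinite support.} Choose $2D+2$ support points and a unit vector $u$ on which they have distinct projections. Label them $z_1,\ldots,z_{2D+2}$ in increasing order of projection. Among the $D+1$ vectors $h_l=z_{2l}-z_{2l-1}$, some $h_l$ with $l\geq2$ lies in the span of the preceding ones. Fix a threshold strictly between the projections of $z_{2l-2}$ and $z_{2l-1}$. Let $R=1$ if $\theta=\theta_j$ and $\ip{u}{z}$ exceeds the threshold, and let $R=0$ otherwise. Then~\eqref{eq_need} holds with $h=h_l$.

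\item \emph{Some $p^{\theta_j}$ has a finite, affinely dependent support.} Order all its support points $z_1,z_2,\ldots$ in the same way. The vectors $h_l=z_{l+1}-z_l$ are linearly dependent, so some $h_l$ with $l\geq2$ lies in the span of the preceding ones. On $\{\theta=\theta_j\}$, let $R=0$ at the points before $z_l$, let $R=1$ at the points after $z_l$, and toss a fair coin at $z_l$. Let $R=0$ elsewhere. Again~\eqref{eq_need} holds with $h=h_l$.

\item \emph{All the supports are affinely independent.} Since (b) fails, some $p^{\theta_j}$ has $d+1\geq3$ support points. Let $P$ be a projection onto $U_j$ that vanishes on the other spaces $U_l$. Then $Pz$ is a function of $\theta$ on $\{\theta\neq\theta_j\}$, and the images of the support points form an affine basis of $U_j$. Let $\beta$ be $P$ followed by barycentric coordinates in this basis. Lemma~\ref{lm_cube} gives $\varepsilon_K\geq cK^{-1/d}\geq c/K$.\qedhere
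\end{enumerate}
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th_rate}]
For real means, and for beliefs with $k=2$, the bound is that of Theorem~\ref{th_class}. For beliefs with $k\geq3$, let $\theta_0$ be a value shared by $k$ states, and let $\beta$ be the restriction to the corresponding coordinates. Then $\beta(z)=0$ on $\{\theta\neq\theta_0\}$, and Lemma~\ref{lm_cube} applies with $d=k-1$.
\end{proof}

\section{Proof of Proposition~\ref{prop_dual}}\label{app_dual}

Taking expectations in~\eqref{eq_dual} shows that $\val\leq\int V\dd p$ for every $(V,a)$ satisfying the constraints. We construct a pair for which equality holds.

Let $\mathcal A$ be the set of all $n$-tuples of functions $[0,1]\to[-\Lambda,\Lambda]$, measurable or not. It is compact in the product topology. For $a\in\mathcal A$ and a nonempty finite $X\subset[0,1]$, put
\[
V^a_X(\omega)=\max_{m\in X^n}\Big(v(\omega,m)-\sum_ia_i(m_i)(m_i-\omega)\Big).
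\]
Let $\pi$ range over distributions of $(\omega,m)\in[0,1]\times X^n$ with $\omega\sim p$. The minimax theorem gives
\[
\min_{a\in\mathcal A}\int V_X^a\,\dd p=\max_\pi\Big(\E_\pi[v]-\Lambda\sum_i\E_\pi\big|m_i-\E_\pi[\omega\mid m_i]\big|\Big)\leq\val.
\]
The inequality holds because sending the $m_i$ as signals induces the means $\E_\pi[\omega\mid m_i]$, and $v$ is $\Lambda$-Lipschitz in each mean.

The sets $\{a\in\mathcal A:\int V_X^a\dd p\leq\val\}$ are thus nonempty. They are closed and shrink as $X$ grows, so some $a$ belongs to all of them. The functions $V^a_X$ are uniformly bounded and equicontinuous, and they increase with $X$. Hence they converge uniformly to the continuous function $V=\sup_XV_X^a$. The pair $(V,a)$ satisfies~\eqref{eq_dual}, and $\int V\dd p\leq\val$.

It remains to make $a$ measurable. Keep $V,a_2,\ldots,a_n$ fixed. Consider the pairs $(m_1,\alpha)\in[0,1]\times[-\Lambda,\Lambda]$ such that~\eqref{eq_dual}, with $\alpha$ in place of $a_1(m_1)$, holds for all $\omega,m_2,\ldots,m_n$. They form a compact set with a nonempty section at each $m_1$. The least $\alpha$ in the section is a lower semicontinuous function of $m_1$, and we replace $a_1$ by it. Repeating this for $a_2,\ldots,a_n$ gives a Borel solution with the same $V$.

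Finally, suppose $v$ does not depend on $\omega$. Then $V$ is a supremum of affine functions, so it is convex. Under an optimal information structure, \eqref{eq_dual} is almost surely an equality. The affine function $\omega'\mapsto v(m)-\sum_ia_i(m_i)(m_i-\omega')$ then lies below $V$ and touches it at $\omega$. Its slope is $\sum_ia_i(m_i)$.\qed

\end{document}
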